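# Nonlinear superpositions of traveling waves near a shear flow with Coriolis force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the traveling wave families near a shear flow in a $\beta$-plane channel can be superposed. For monotone flows and a class of jets, we show that any finite number of them can. The superposition is an exact time quasi-periodic solution with uniformly Lipschitz vorticity, and this vorticity is arbitrarily close to that of the shear flow in $W^{1,p}$ for every $p<\infty$. The combination frequencies resonate with the continuous spectrum on a dense set of critical layers, and the potential vorticity is constant near each layer. The restriction $p<\infty$ is sharp: under a nonlinear resonance condition, which we verify for Couette flow with suitable parameters, two families have no superposition with vorticity close in $W^{1,\infty}$.

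## 1. Introduction

A zonal current on a rotating planet can carry waves that neither grow nor decay. In the $\beta$-plane approximation the velocity solves
$$\partial_tv+(v\cdot\nabla)v=-\nabla P-\beta y(-v_2,v_1),\qquad \nabla\cdot v=0\tag{1.1}$$
in $D_T=(\mathbf R/T\mathbf Z)\times I$, $I=[y_1,y_2]$, with $v_2=0$ on the walls. Write $v=(\psi_y,-\psi_x)$. The potential vorticity $q=-\Delta\psi+\beta y$ satisfies $\partial_tq+v\cdot\nabla q=0$. Conversely, this equation implies (1.1) if $\psi$ takes fixed constant values on the walls. Every shear flow $(u(y),0)$ is steady, with $q_0=\beta y-u'$.

Let $\mathbb K=\frac{2\pi}T\mathbf Z^+$. A *mode* of $u$ is a triple $(k,c,\phi)$ with $k\in\mathbb K$, $c\in\mathbf R\setminus\operatorname{Ran}u$ and real $\phi\ne0$ solving the Rayleigh–Kuo problem
$$-\phi''+k^2\phi-\frac{\beta-u''}{u-c}\phi=0,\qquad\phi(y_1)=\phi(y_2)=0.\tag{1.2}$$
Let $W_k(c)$ be the value at $y_2$ of the solution with Cauchy data $(0,1)$ at $y_1$. We call the mode *crossing* if $W_k$ changes sign at $c$. At a mode, $W_k'(c)$ is a nonzero multiple of $\int(\beta-u'')\phi^2/(u-c)^2$. Thus all modes are crossing when $\beta-u''$ does not change sign.

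Lin, Wei, Zhang and Zhu [14] showed that the speeds of the modes correspond to the traveling wave families near $u$, and they counted these families. Their motivation was the long time dynamics. They expected quasi-periodic solutions when there are finitely many families, and possibly almost periodic ones otherwise. As the first step they proposed to construct nonlinear superpositions of the waves, in analogy with the approximate superpositions of plasma waves in [6]. Single traveling waves were studied further in [7, 20].

Without the Coriolis force, quasi-periodic solutions are known for vortex patches and electron layers [3, 11, 12], where the density is piecewise constant. They are also known for noninteracting localized vortices [8]. With the Coriolis force, they have been constructed under quasi-periodic forcing [4], and near the rest state on the torus for a finite deformation radius [13].

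A sheared flow with a potential vorticity gradient poses a different problem. Interacting waves produce a dense set of phase speeds, which resonate with the continuous spectrum $\operatorname{Ran}u$. The particle paths are then expected to be chaotic [9], whereas a conserved $q$ with nonzero gradient makes them integrable [5].

We solve the superposition problem for flows satisfying

**(H)** $u\in C^2(I)$, $u'$ has at most one zero in $(y_1,y_2)$, and $\beta u''>0$ at that zero.

An *$N$-phase solution* is a solution of (1.1) of the form $v=\mathcal V(k_1x-\omega_1t,\dots,k_Nx-\omega_Nt,y)$, with $\mathcal V$ continuous on $\mathbb T^N\times I$, whose potential vorticity is Lipschitz and constant on each wall.

**Theorem 1.1.** *Let $\beta\ne0$, $T>0$ and $N\ge2$, and let $u$ satisfy* (H)*. Let $(k_j,c_j,\phi_j)$, $1\le j\le N$, be crossing modes with distinct pairs $(k_j,c_j)$, and let $a_j\in\mathbf R\setminus\{0\}$. Then there are $N$-phase solutions $v^n$, with wave numbers $k_j$ and Diophantine frequency vectors $\omega^n$, and numbers $\varepsilon_n\to0^+$, such that:*

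1. *$\omega_j^n\to k_jc_j$, and*
$$\sup_{t,x,y}\Big|\varepsilon_n^{-1}v_2^n-\sum_{j=1}^Na_jk_j\phi_j(y)\sin(k_jx-\omega_j^nt)\Big|\to0;$$
2. *$\sup_t\|v^n-(u,0)\|_{W^{2,p}(D_T)}\to0$ for every $p<\infty$;*
3. *$\limsup\|\nabla q^n\|_{L^\infty}\le\|\beta-u''\|_{L^\infty}$.*

The topology cannot be improved to $W^{1,\infty}$ for the vorticity.

**Theorem 1.2.** *For Couette flow $u=y$ on $[0,1]$ there are $\beta>0$, $T>0$ and two crossing modes with the following property. If $a_1a_2\ne0$, no sequence of $2$-phase solutions satisfies* (1)*,* (2) *and $\|\nabla(q^n-q_0)\|_{L^\infty}\to0$.*

We add some comments.

- Each $v^n$ is a classical solution that fills an $N$-dimensional invariant torus. There is no smallness assumption on $u$ or $\beta$, and no nonresonance or stability assumption.
- When $\beta$ exceeds the transitional value of [14], tori of every dimension accumulate at the same flow (Corollary 7.1).
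- Theorem 1.2 rules out these superpositions in every velocity space $H^s$ with $s>3$. So the expectation in [14] is correct for Lipschitz vorticity, but can fail in smooth topologies.
- We do not superpose infinitely many waves, and we do not treat flows for which $\beta u$ has an interior local maximum.

Section 2 states the general obstruction and outlines the construction. Section 3 modifies the shear flow, and Section 4 inverts the linearized problem. Theorem 1.1 is proved in Section 5 and the obstruction in Section 6. Section 7 contains the examples.

**Notation.** Reflection in $x$ changes $(u,\beta)$ into $(-u,-\beta)$, so we assume $\beta>0$. For $k,\omega\in\mathbf R^d$ and $l\in\mathbf Z^d$, put
$$\kappa(l)=k\cdot l,\qquad c(l)=\frac{\omega\cdot l}{\kappa(l)}\ \ (\kappa(l)\neq0),\qquad D_x=k\cdot\partial_\theta,\qquad D_t=-\omega\cdot\partial_\theta .$$
The projection onto the Fourier modes with $\kappa(l)=0$ is $\Pi$; it is the average in $x$. The space $H^1_\kappa$ is $H_0^1(I)$ with norm $\|f\|_\kappa=\|f'\|_{L^2}+|\kappa|\|f\|_{L^2}$, and $H^{-1}_\kappa$ is its dual. For $|\kappa|\in\mathbb K$,
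$$\|fg\|_{C^{1/4}}\le C|\kappa|^{-1/2}\|f\|_\kappa\|g\|_\kappa.\tag{1.3}$$
For a flow $U$ with $M=\beta-U''$, the operator $R_{\kappa,c}:H^1_\kappa\to H^{-1}_\kappa$ is given by the form
$$R_{\kappa,c}(f,g)=\int_I(f'g'+\kappa^2fg)-\mathrm{p.v.}\!\int_I\frac{Mfg}{U-c}.$$
For a mode of $U$ we write $\eta_j=-\phi_j/(U-c_j)$.

## 2. The obstruction for monotone flows and outline of the proof

### 2.1. The obstruction

**Theorem 2.1.** *Let $\beta>0$ and $u\in C^2(I)$, with $u'>0$ and $m=\beta-u''>0$ on $I$. Assume:*

**(E)** *for $c=\min u$ and $k\in\mathbb K$, problem* (1.2) *has no nonzero solution in $H^1_0$.*

*Take two modes with $k_1<k_2$. Put $k_3=k_2-k_1$ and $c_3=(k_2c_2-k_1c_1)/k_3$. Assume:*

**(F)** *$c_3$ is interior to $\operatorname{Ran}u$, and no $(\eta,\chi)\in L^2\times H_0^1$ solves*
$$(u-c_3)\eta+\chi=-(u'\eta_1\eta_2+\eta_1\phi_2'+\eta_2\phi_1'),\qquad-\chi''+k_3^2\chi+m\eta=(m\eta_1\eta_2)'.\tag{2.1}$$

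*Then, for $a_1a_2\neq0$, no sequence of $2$-phase solutions satisfies* (1) *and* (2) *of Theorem 1.1 together with $\|\nabla(q^n-q_0)\|_{L^\infty}\to0$.*

The first equation in (2.1) prescribes $\chi$ at the critical layer, which overdetermines the system. Condition (F) plays the role of the nonlinear Fermi golden rule in [17].

### 2.2. Outline of the construction

We let $q$ vary only across a Cantor family of invariant curves. This picture appears in Grad's discussion of plasma equilibria [10].

**Step 1. Prepare the flow.** For $N\geq3$, infinitely many $l$ share one wave number $\kappa(l)$, and their speeds are dense. Flattening $q$ near all these speeds may create eigenvalues in the gaps, and hence new small divisors. We choose the flattening so that this does not happen at the speeds $c(l)$.

**Definition 2.2.** A *prepared flow* consists of:

- a flow $U\in C^{1,1}(I)$ and a compact set $S\subset(y_1,y_2)$ on which $U'\ne0$;
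- bounded functions $M_0=M=\beta-U''$ and $M_1,\dots,M_d$, vanishing off $S$;
- triples $(k_j,c_j,\phi_j)$, $1\le j\le d$, with distinct pairs $(k_j,c_j)\in\mathbb K\times\mathbf R$ and $0\ne\phi_j\in\ker R_{k_j,c_j}$.

With $\omega_j=k_jc_j$, we require the following.

**(P1)** For some $\gamma,\tau>0$, both $|\omega\cdot l|$ and $|\kappa(l)U(s)-\omega\cdot l|$ are at least $\gamma|l|^{-\tau}$ for all $l\ne0$ and $s\in S$.

**(P2)** $\big|\int M_iF/(U-c(l))\big|\le C\|F\|_{C^{1/4}}$ for $0\le i\le d$ and all $l$ with $\kappa(l)\ne0$.

**(P3)** $\mathcal I_j:=\int M\eta_j^2\ne0$. For every $\delta_0>0$, the operators $R_{\kappa(l),c(l)}$ have uniformly bounded inverses as long as $(|\kappa(l)|,c(l))$ is at distance at least $\delta_0$ from all $(k_j,c_j)$.

**(P4)** For small $\lambda\in\mathbf R^d$ there are flows $U_\lambda$ and Lipschitz maps $Y_\lambda$ of $I$ fixing the endpoints, with $U_0=U$, $Y_0=\mathrm{id}$ and $U_\lambda\circ Y_\lambda=U$ on $S$. The potential vorticity of $U_\lambda$ at $Y_\lambda(s)$ is $Q_\lambda(s)$, where $Q_\lambda'=M_\lambda:=M+\sum\lambda_iM_i$. The functions $Y_\lambda,Q_\lambda\in\operatorname{Lip}(I)$ and the flux $\int U_\lambda$ are holomorphic in $\lambda$. The frequencies $\omega(\lambda)$ of the continued modes have an invertible Jacobian at $0$.

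**Proposition 2.3.** *Under the assumptions of Theorem 1.1 there are prepared flows $U^n$, with $d\geq N$, such that $U^n\to u$ in $W^{2,p}$ for all $p<\infty$ and $\limsup\|M^n\|_\infty\le\|\beta-u''\|_\infty$. Their first $N$ triples have wave numbers $k_j$ and converge uniformly to the given modes.*

**Step 2. Bifurcate with fixed frequencies.**

**Proposition 2.4.** *Let $U$ be prepared, $N\le d$, and $a_1,\dots,a_N\ne0$. For each small $\varepsilon>0$ there is an $N$-phase solution with wave numbers $k_j$ and frequencies $\omega_j$, $j\le N$. As $\varepsilon\to0$, these solutions satisfy* (1)–(3) *of Theorem 1.1 with $U$ in place of $u$.*

In coordinates adapted to the invariant curves, the singular transport term is diagonal in Fourier space. The Laplacian changes only by a small operator from $H^1$ to $H^{-1}$. Thus (P2) and (P3) invert the continuous spectral part by a Neumann series. For the $d$ discrete modes we use counterterms as in Moser [16], and the symplectic cancellations behind the approximate inverse of Berti and Bolle [2].

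## 3. Construction of prepared flows

### 3.1. Flat flows

The next lemma rests on a classical energy identity; compare [19].

**Lemma 3.1.** *Let $U\in C^2(I)$ and $c>\min U$. Suppose that $\{U<c\}$ is an interval and that $U'\ne0$ wherever $U=c$. If $\phi\in H_0^1$ solves* (1.2) *for $U$ and vanishes wherever $U=c$, then $\phi=0$.*

*Proof.* By Hardy's inequality $\phi\in H^2$. The function $\eta=\phi/(U-c)$ is bounded and solves
$$-((U-c)^2\eta')'+k^2(U-c)^2\eta+\beta(c-U)\eta=0.$$
Multiply by $\eta$ and integrate over $\{U<c\}$. The boundary terms $\phi\phi'-U'\phi\eta$ vanish, so $\phi=0$ on that interval. Near an endpoint $b$ we have $|\phi''|\le C|\phi|/|y-b|$ and $\phi(b)=\phi'(b)=0$. Gronwall's inequality then gives $\phi=0$ on $I$. ∎

Call $U\in C^\infty(I)$ *flat* if it attains its minimum at some $y_0\in I$, $U'\ne0$ elsewhere, and $M$ vanishes near $y_0$, $y_1$ and $y_2$.

For a flat flow, the principal value in $R_{\kappa,c}$ is a bounded functional of $fg\in C^{1/4}$. It is norm-continuous in $c$ and tends to zero as $|c|\to\infty$. By (1.3), $R_{\kappa,c}$ is Fredholm of index zero, and it is uniformly invertible when $\kappa$ or $|c|$ is large.

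For $c<\min U(\operatorname{supp}M)$, the function $W_\kappa(c)$ is analytic. So we can fix $c_*>\min U$ such that:

- $U>c_*$ on $\operatorname{supp}M$ and at each wall other than $y_0$;
- all $R_{\kappa,c_*}$, $\kappa\in\mathbb K$, are invertible.

There are finitely many singular pairs $(\kappa,c)$ with $c<c_*$. We call them the *low modes* and list them as $(k_j,c_j,\phi_j)$, $1\le j\le d$.

**Lemma 3.2.** *There are $b_1,\dots,b_d\in C_c^\infty(\{U>c_*\}\cap(y_1,y_2))$ such that the flows $U+\sum\lambda_ib_i$ satisfy $\partial_{\lambda_i}W_{k_j}(c_j)=\delta_{ij}$ at $\lambda=0$.*

*Proof.* Work near a wall $y_*$ where $U$ is maximal. There $M=0$, so $U$ is a quadratic polynomial and $\phi_j$ is a nonzero multiple of $\sinh k_j(y-y_*)$. For $b$ supported there, the variation of $W_{k_j}(c_j)$ is a nonzero multiple of $\int b\,(\phi_j^2/(U-c_j))''$.

It suffices to show that these functionals are independent. Otherwise some nontrivial sum
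$$\sum\alpha_j\sinh^2(k_j(y-y_*))/(U-c_j)$$
is affine. Continue this identity analytically and let $y\to\infty$. For the largest wave number $k$ present, we get $\sum_{k_j=k}\alpha_j/(U-c_j)\equiv0$. This is impossible, since these $c_j$ are distinct. ∎

### 3.2. Gaps with a prescribed Hilbert transform

Write $\mathcal CF(z)=\int F(\sigma)(\sigma-z)^{-1}d\sigma$. The following lemma is a form of the identities of Boole, Loomis and Stein–Weiss [15, 18].

**Lemma 3.3.** *Let $E\subset\mathbf R$ be open with $0<|E|<\infty$, and put $\zeta_E=-\coth(\frac12\mathcal C1_E)$. The boundary values of $\zeta_E$ are real almost everywhere. On $E$ they are continuous and lie in $(-1,1)$. If $0\le F\in C_c^\infty(\mathbf R)$ and $G=F\circ\zeta_E$ on $\mathbf R$, then*
$$\int G=\tfrac12|E|\int F,\qquad\mathcal CG=(\mathcal CF)\circ\zeta_E\quad\text{for }\operatorname{Im}z>0.$$

*Proof.* The function $h=\mathcal C1_E$ satisfies $0<\operatorname{Im}h<\pi$, with boundary values $\operatorname{Im}h=\pi1_E$. Hence $\zeta_E$ maps the upper half-plane into itself, has real boundary values, and equals $-\tanh(\frac12\operatorname{Re}h)$ on $E$.

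The bounded harmonic function $\operatorname{Im}(\mathcal CF\circ\zeta_E)$ is therefore the Poisson integral of $\pi G$. Since $\zeta_E(it)\sim2it/|E|$ as $t\to\infty$, the formula for $\int G$ follows. The two sides of the second formula have the same imaginary part and both vanish at $i\infty$. ∎

### 3.3. Proof of Proposition 2.3

Every perturbation below can be taken arbitrarily small. A sign change of $W_k$ persists under such perturbations, and the associated eigenfunction converges. We therefore keep $N$ modes close to the given ones throughout.

**Step 1. A flat flow with simple modes.** Add to $u$ a small linear function, or a small multiple of $(y-y_0)^2$ if $u'$ has an interior zero $y_0$. This makes $u'\neq0$ at the walls. Mollify $\beta-u''$, cut it off near $y_0,y_1,y_2$, and integrate twice from the minimum point $y_0$.

If $y_0$ is interior, the new second derivative is positive near $y_0$, because $\beta>0$ and $u''(y_0)>0$. So we obtain a flat flow that is close to $u$ in $W^{2,p}$, with $\|M\|_\infty$ at most slightly larger than $\|\beta-u''\|_\infty$.

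By Lemma 3.2 and parametric transversality, for almost every small $\lambda$ all low modes of $U+\sum\lambda_ib_i$ are simple zeros of $W_k$. This means $\mathcal I_j\ne0$. Apply Lemma 3.2 again to this flow. Its frequencies $(k_jc_j)_{j\le d}$ are a local diffeomorphism of $\lambda$, so we can make them Diophantine with exponent $d$.

Call the resulting flat flow $U$ and its frequency vector $\omega$. The functions $b_i$ still move $\omega$ with invertible Jacobian.

Almost every $b\in\mathbf R$ satisfies, for some $\gamma_b>0$,
$$|c(l)-b|\ge\gamma_b|l|^{-d-1}\quad\text{whenever }\kappa(l)\ne0.\tag{3.1}$$
Move $c_*$ slightly so that it has this property.

**Step 2. Removing the other singular pairs.** For $w\in C_c^\infty(\{U>c_*\}\cap(y_1,y_2))$, put
$$B_c^w(F)=\sum_{U(y)=c}\frac{wF}{|U'|}(y).$$
We also view this as a form in $(f,g)$, with $F=fg$.

Fix $c_0>c_*$. Choose $w\geq0$ that is positive at the interior points where $U=c_0$. By Lemma 3.1, $B^w_{c_0}$ is positive definite on each $\ker R_{\kappa,c_0}$. A Lyapunov–Schmidt reduction shows that $R_{\kappa,c_0}-tB^w_{c_0}$ is invertible for small $t>0$. By (1.3) only finitely many $\kappa$ need attention, so one $t$ works for all $\kappa$, and for all $c$ near $c_0$. Near $c_*$ and for large $c$ we take $w=0$.

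By compactness, $[c_*,\infty)$ splits into finitely many intervals $J_i$, with arbitrarily small weights $w_i$, such that
$$R_{\kappa,c}-B_c^{w_i}\quad\text{is uniformly invertible for }\kappa\in\mathbb K,\ c\in J_i.\tag{3.2}$$
The weight on the unbounded interval is zero. We choose all endpoints to satisfy (3.1).

**Step 3. Labels.** Let $\Sigma\subset\{U>c_*\}\cap(y_1,y_2)$ consist of one compact interval on each side of $y_0$, or of a single interval if $y_0$ is a wall. Choose it so that its interior contains the supports of $M$, $b_i$ and $w_i$.

For $m$ close to $M$ in $L^1(\Sigma)$, put
$$Q(s)=\beta y_0-U'(y_0)+\int_{y_0}^sm .$$
Set $Y(s)=s$ between $y_0$ and $\Sigma$. On $\Sigma$ solve $Y'=U'(s)/(\beta Y-Q(s))$. Then interpolate linearly to $Y(y_i)=y_i$. Define $U_m$ by
$$U_m(y_0)=U(y_0),\qquad U_m'\circ Y=\beta Y-Q.$$
Then $U_m\circ Y=U$ on $\Sigma$, and $\beta-U_m''=(m/Y')\circ Y^{-1}$. The map $m\mapsto Y\in\operatorname{Lip}(I)$ is holomorphic, and $Y=\mathrm{id}$ when $m=M$.

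In the variable $s$, the Rayleigh–Kuo form of $U_m$ is
$$\int\Big(\frac{f'g'}{Y'}+\kappa^2Y'fg-\frac{mfg}{U(s)-c}\Big)ds.\tag{3.3}$$
For $c\le c_*$ this is a regular perturbation of $R_{\kappa,c}$. So $U_m$ has exactly $d$ low modes, all simple, and their frequencies $\omega[m]$ are analytic in $m$.

The flows $U+\sum\lambda_ib_i$ have the form $U_{m(\lambda)}$, with $m(\lambda)$ smooth in $(\lambda,s)$. Put $m_i=\partial_{\lambda_i}m(0)\in C_c^\infty(\Sigma^\circ)$. Then $\lambda\mapsto\omega[M+\sum\lambda_im_i]$ has an invertible Jacobian at $0$.

**Step 4. Opening the gaps.** Let $\tau=2d+2$ and
$$E=\bigcup_{c(l)\ge c_*}\big(c(l)-\gamma|l|^{-\tau},\ c(l)+\gamma|l|^{-\tau}\big),\qquad|E|\le C\gamma .$$
By (3.1), for small $\gamma$ none of these intervals meets an endpoint of any $J_i$. Moreover, outside $J_i$,
$$|\mathcal C1_{E\cap J_i}|\le C\gamma\sum_{l\ne0}|l|^{d+1-\tau}\le C\gamma.\tag{3.4}$$

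Fix an even $F_0\in C_c^\infty$ with $0\le F_0\le1$ and $F_0=1$ on $[-1,1]$. Fix $0\le F_1\in C_c^\infty(1,2)$ with $\int F_1(\sigma)\,d\sigma/\sigma=1$. For large $R$, define
$$G_0=F_0(\zeta_E/R),\qquad G_i=F_1(\zeta_{E\cap J_i}/R)\quad(i\ge1),$$
with $G_i=0$ if $E\cap J_i$ is empty.

Let $R\gamma$ be small. By Lemma 3.3 and (3.4):

- $G_0=1$ on $E$;
- for $i\ge1$, $G_i=0$ on $E$ and outside $J_i$;
- $\|G_i\|_{L^1}\le CR\gamma$ for $i\ge0$.

Near $0$ we have $\operatorname{Re}\mathcal CF_0(\sigma)=O(\sigma)$ and $\mathcal CF_1(\sigma)=1+O(\sigma)$. At infinity, $\mathcal CF_1(\sigma)=O(1/\sigma)$. Hence Lemma 3.3 gives, for $c\in E$,
$$\mathrm{p.v.}\!\int\frac{G_0}{\sigma-c}=O(R^{-1}),\qquad\int\frac{G_i}{\sigma-c}=1_{J_i}(c)+O(R^{-1}+R\gamma).\tag{3.5}$$

For $w\in C_c^\infty(\Sigma^\circ)$, change variables to $\sigma=U(s)$ and subtract the value of the Hölder factor at $c$. This gives
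$$\mathrm{p.v.}\!\int\frac{w\,G_i(U)F}{U-c}ds=B_c^w(F)\,\mathrm{p.v.}\!\int\frac{G_i}{\sigma-c}+O\big((R\gamma)^{1/4}\big)\|F\|_{C^{1/4}}.\tag{3.6}$$

Now set
$$m_\lambda^\gamma=\Big(M+\sum\lambda_im_i\Big)\big(1-G_0(U)\big)+\sum w_iG_i(U).$$
This density vanishes where $U\in E$. For fixed $R$, as $\gamma\to0$, the maps $\lambda\mapsto\omega[m_\lambda^\gamma]$ converge in $C^1$ to the map of Step 3. So there is $\lambda(\gamma)\to0$ such that $m=m^\gamma_{\lambda(\gamma)}$ satisfies $\omega[m]=\omega$.

Take $U_m$ as the prepared flow and $S=Y(\{s\in\Sigma:U(s)\notin E\})$. Take as $M_i$ the push-forwards of the densities $m_i(1-G_0(U))$ under $Y$.

Property (P1) follows from the definition of $E$, and (P2) from (3.5)–(3.6). Property (P4) follows from Step 3, applied to $m^\gamma_{\lambda(\gamma)+\lambda}$ and relabeled by $Y^{-1}$.

It remains to check (P3). If $c=c(l)\in J_i$, then by (3.5)–(3.6) the form (3.3) differs from $R_{\kappa,c}-B_c^{w_i}$ by $O(R^{-1})+o(1)$ as $\gamma\to0$. The error is measured in the $H^1_\kappa$ form norm, uniformly in $l$. Choose $R$ large, then $\gamma$ small, and apply (3.2). For $c(l)<c_*$, use Step 3.

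Finally, $m\to M$ in $L^p$ and $Y\to\mathrm{id}$ in the Lipschitz norm. The $G_i$ with $i\geq1$ have disjoint supports and the $w_i$ are small. This gives the stated convergence and the $L^\infty$ bound. ∎

## 4. An approximate inverse of the linearized problem

Fix a prepared flow and put $\mathcal D=D_t+U(s)D_x$. For a space $X$ of functions of $s$ and a width $\rho\in[\frac12,3]$, let $\mathcal A_\rho(X)$ consist of the series $\sum_{l\in\mathbf Z^d}f_l(s)e^{il\cdot\theta}$ with $\sum e^{\rho|l|}\|f_l\|_X<\infty$. If $X=H^{\pm1}_\kappa$, the $l$-th term is measured with $\kappa=\kappa(l)$.

Write $\|\cdot\|_\rho$ for the norm with $X=\operatorname{Lip}(S)$, and put $\|f\|_{\rho,1}=\|f\|_\rho+\|\partial_\theta f\|_\rho$. Functions on $S$ are extended to $I$ by linear interpolation, with value zero on the walls.

An operator is *tame* if its norm from width $\rho$ to width $\rho-\sigma$ is at most $C\sigma^{-p}$, with $C,p$ independent of $\rho,\sigma$. By (P1), $\mathcal D^{-1}$ and $D_t^{-1}$ are tame on functions with zero mean in $\theta$.

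### 4.1. The equation for the invariant curves

Here $\nabla=(D_x,\partial_s)$.

**Lemma 4.1.** *Let $A$ be close to the identity in $\mathcal A_\rho(L^\infty)$, and let $g\in\mathcal A_\rho(L^\infty)$. The problem $-\operatorname{div}(A\nabla\chi)=g$, with constant values on the walls, has a unique solution with $\nabla\chi\in\mathcal A_\rho(L^2)$. The solution is holomorphic in $A$ and the data. The functions $D_x\chi$ and $(A\nabla\chi)_2$ are tame functions of the data, with values in $\mathcal A_{\rho-\sigma}(\operatorname{Lip}(I))$.*

*Proof.* The Laplacian is an isomorphism from $\mathcal A_\rho(H^1_\kappa)$ to $\mathcal A_\rho(H^{-1}_\kappa)$, so a Neumann series solves the problem. Next use
$$\partial_s(A\nabla\chi)_2=-g-D_x(A\nabla\chi)_1.$$
After a loss of width, the right side is in $L^2_s$. Hence $(A\nabla\chi)_2$ and $D_x\chi$ are in $H^1_s\subset L^\infty_s$. Since $A_{22}$ is invertible, $\partial_s\chi\in L^\infty_s$. Repeating the argument with $L^\infty$ in place of $L^2$ gives the claim. ∎

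Let $z=(z_1,z_2)$ be a real function of $(\theta,s)$. For each $\theta_0$, substitute $\theta=\theta_0+k\xi$ in
$$\Phi=(X,Y)=(\xi+\varepsilon z_1,\ Y_\lambda(s)+\varepsilon z_2).$$
For small $\lambda$ and $\varepsilon z$, this is a bi-Lipschitz map of $D_T$. Define $q\circ\Phi=Q_\lambda(s)$. Let $v$ be the velocity with this potential vorticity and with flux $\int U_\lambda$.

Its pulled-back stream function $\Psi$ solves
$$-\operatorname{div}(A\nabla\Psi)=(Q_\lambda-\beta Y)\det\nabla\Phi,\qquad A=\det(\nabla\Phi)\,(\nabla\Phi)^{-1}(\nabla\Phi)^{-T}.$$
The function $V=v\circ\Phi$ is determined by
$$V\cdot\Phi_\xi=(A\nabla\Psi)_2,\qquad\det(\Phi_\xi,V)=-D_x\Psi.$$
With an additional constant $\Gamma$, define on $\mathbb T^d\times S$
$$\mathcal G(z,\lambda,\Gamma;\varepsilon)=\mathcal Dz-\varepsilon^{-1}\big(V-(U,0)\big)-(\Gamma,0).\tag{4.1}$$

Suppose $\mathcal G=0$, and take $\theta_0=-\omega t$. For $s\in S$, the points $\Phi(\xi+U(s)t,s)$ then move with velocity $v+(\varepsilon\Gamma,0)$. Also
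$$q=Q_\lambda(y_2)-\int_SM_\lambda(s)\,1_{\{\text{below the curve }s\}}\,ds.\tag{4.2}$$
So $q$ is transported, and $v+(\varepsilon\Gamma,0)$ solves (1.1).

By Lemma 4.1, $V$ is holomorphic in $(\varepsilon z,\lambda)$. By (P4), it equals $(U,0)$ on $S$ when $\varepsilon z=0$. Hence $\mathcal G$ is holomorphic, including at $\varepsilon=0$, for bounded $\|z\|_{\rho,1}$ and small $\lambda,\Gamma,\varepsilon$. There it satisfies $\|\mathcal G\|_{\rho-\sigma}\le C\sigma^{-p}$, and Cauchy's estimates give similar bounds for its derivatives. Reflection in $x$ shows that $\mathcal G$ has parity (even, odd) in $\theta$ if $z$ has parity (odd, even).

At $\varepsilon=\lambda=\Gamma=0$ the map is linear:
$$\mathcal G=\mathcal Dz-(U'z_2+\chi_s,\,-D_x\chi),\qquad\Delta\chi=Mz_2,\quad\chi|_{\partial I}=0.$$
With $a_j=1$ for $j>N$, it annihilates
$$z^0=\sum_{j=1}^da_j\Big(\frac{U'\eta_j+\phi_j'}{k_j(U-c_j)}\sin\theta_j,\ \eta_j\cos\theta_j\Big).$$

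The modes with $j>N$ must not be excited, but their small divisors must be controlled. We therefore continue them as solutions of the linearized equation. Write $z=z^\flat+z^\sharp$. Here $z^\flat$ is independent of $\theta_{N+1},\dots,\theta_d$. The Fourier modes of $z^\sharp$ are those for which $(l_{N+1},\dots,l_d)$ is plus or minus a coordinate vector. We solve
$$\widehat{\mathcal G}:=\mathcal G(z^\flat)+Lz^\sharp=0,\qquad L:=\partial_z\mathcal G(z^\flat).$$
The two terms lie in the two different sectors, so each vanishes separately. From now on $\Phi$ and $A$ are built from $z^\flat$.

A *state* is a real $(z,\lambda,\Gamma,\varepsilon)$, with $z=z^\flat+z^\sharp$ of parity (odd, even), such that for some $\rho\ge1$
$$\|z-z^0\|_{\rho,1}+|\lambda|+|\Gamma|+|\varepsilon|\le\delta_*,\qquad\mathfrak e:=\|\widehat{\mathcal G}\|_\rho<\infty .$$
The *reference state* is $(z^0,0,0,0)$. We write $f\equiv g$ if $\|f-g\|_{\rho-\sigma}\le C\sigma^{-p}\mathfrak e$, multiplied by the width-$\rho$ norm of the data when there are any.

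### 4.2. Structure of the linearization

Let $\mathcal Kn=\chi$ solve $\operatorname{div}(A\nabla\chi)=M_\lambda n$ with zero wall values. Put
$$\mathcal Nn=\mathcal Dn+D_x\mathcal Kn,\qquad[f,g]=\Pi\int_SM_\lambda fg\,ds .$$
Since $A$ is symmetric, $[n,\mathcal Kn']=[n',\mathcal Kn]$.

For a variation $\dot z$, put $n=\det(\Phi_\xi,\dot z)$. Differentiating (4.2) shows that the variation of the stream function is $\varepsilon(\mathcal Kn)\circ\Phi^{-1}$. Denote its velocity by $\varepsilon\dot v$. As $q$ is Lipschitz, $v$ is $C^1$, and
$$L\dot z=\mathcal D\dot z-(\nabla v\circ\Phi)\dot z-\dot v\circ\Phi.$$
We also have $\varepsilon D_x\mathcal G=\mathcal D\Phi_\xi-(\nabla v\circ\Phi)\Phi_\xi$ and $\operatorname{tr}\nabla v=0$. These give the exact identities
$$\det(\Phi_\xi,L\dot z)=\mathcal Nn-\varepsilon\det(D_x\mathcal G,\dot z),\tag{4.3}$$
$$L(p\Phi_\xi)=(\mathcal Dp)\Phi_\xi+\varepsilon pD_x\mathcal G\qquad\text{for scalar }p(\theta,s),\tag{4.4}$$
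$$L(p\dot z)=pL\dot z+(D_tp)\dot z\qquad\text{for scalar }p(\theta)\text{ with }D_xp=0.\tag{4.5}$$

Put $Z_j=\partial_{\theta_j}z^\flat$ for $j\le N$ and $Z_j=\partial_{\theta_j}z^\sharp$ for $j>N$. Translation invariance in $\theta$ gives $LZ_j\equiv0$. Define
$$n_j=\det(\Phi_\xi,Z_j),\qquad n_j^*=(1-\Pi)n_j,\qquad\tilde n_j=D_x^{-1}n_j^*.$$
By (4.3), $\mathcal Nn_j\equiv0$. Applying $\Pi$ gives $D_t\Pi n_j\equiv0$. Since $n_j$ is odd, it follows that $n_j^*\equiv n_j$ and $\mathcal Nn_j^*\equiv0$.

If $\Pi n=0$, then
$$D_t[\tilde n_j,n]=[\tilde n_j,\mathcal Nn]+[D_x^{-1}\mathcal Nn_j^*,n]\equiv[\tilde n_j,\mathcal Nn].\tag{4.6}$$
Indeed, the left side equals $[\mathcal D\tilde n_j,n]+[\tilde n_j,\mathcal Dn]$. Substitute $\mathcal D=\mathcal N-D_x\mathcal K$. The two terms containing $\mathcal K$ are $-[\mathcal Kn_j^*,n]$ and $[n_j^*,\mathcal Kn]$, and they cancel.

Let $\Lambda=\{l:\kappa(l)=0,\ |\omega\cdot l|<\delta_0\}$. Let $\mathcal P$ be the space of functions of $\theta$ with Fourier support in $\Lambda$, and $\Pi_\Lambda$ the projection onto it. We fix $\delta_0$ small, and then $\delta_*$ small.

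**Lemma 4.2.** *Given $g$ with $\Pi g=0$ and $r\in\mathcal P^d$, the system*
$$\mathcal Nn=g+\sum_j(\mu_jn_j^*+\nu_j\tilde n_j),\qquad\Pi_\Lambda[\tilde n_j,n]=r_j,\qquad\Pi_\Lambda[n_j^*,n]=0\tag{4.7}$$
*has a unique solution with $\Pi n=0$ and $\mu,\nu\in\mathcal P^d$. The solution is a tame function of $(g,r)$.*

*Proof.* Take $(\chi,\mu,\nu)$ as the unknown and substitute
$$n=\mathcal D^{-1}\Big(g-D_x\chi+\sum(\mu_jn_j^*+\nu_j\tilde n_j)\Big)\tag{4.8}$$
into $-\operatorname{div}(A\nabla\chi)+M_\lambda n=0$ and into the constraints. On the $l$-th mode, $\mathcal D^{-1}$ is division by $i\kappa(l)(U-c(l))$. By (P2), the resulting operator
$$\mathcal A_\rho(H^1_\kappa)\times\mathcal P^{2d}\longrightarrow\mathcal A_\rho(H^{-1}_\kappa)\times\mathcal P^{2d}$$
is bounded with no loss of width. The terms containing $g$ are bounded in the same way.

The operator depends linearly or bilinearly on $A$, $\lambda$, $n_j^*$ and $\tilde n_j$. So it is within $C\delta_*$ of its value at the reference state, and it suffices to invert that value.

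At the reference state,
$$n_j^*=-a_j\eta_j\sin\theta_j,\qquad\tilde n_j=a_jk_j^{-1}\eta_j\cos\theta_j.$$
Rewrite the multiplier terms as $\eta_j(\zeta_j^+e^{i\theta_j}+\zeta_j^-e^{-i\theta_j})$ with $\zeta_j^\pm\in\mathcal P$, and combine the constraints in the same way. The operator becomes diagonal in $l$.

The multipliers and constraints act only on the sets $\Lambda\pm e_j$, where $e_j$ is the $j$-th coordinate vector of $\mathbf Z^d$. These sets are disjoint for small $\delta_0$. Outside them, the block is either $R_{\kappa(l),c(l)}$ or, if $\kappa(l)=0$, the Dirichlet operator $-\partial_s^2$. These blocks are uniformly invertible by (P3).

On $\Lambda\pm e_j$, the speed $c=c(l)$ is close to $c_j\notin U(S)$. Up to a constant factor in $\zeta$, the block is
$$(\chi,\zeta)\longmapsto\Big(-\chi''+k_j^2\chi+Mn,\ \int M\eta_jn\Big),\qquad n=\frac{\zeta\eta_j-\chi}{U-c}.$$
It has index zero. At $c=c_j$, testing the homogeneous equation with $\phi_j$ gives $\zeta\mathcal I_j=0$. Then $\chi=t\phi_j$, and the constraint gives $t\mathcal I_j=0$. So the block is invertible at $c_j$, and uniformly so for nearby $c$.

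Finally, (4.8) and (P1) give $n\in\mathcal A_{\rho-\sigma}(L^\infty)$. Lemma 4.1 makes $D_x\chi$ Lipschitz in $s$, and then (4.8) makes $n$ Lipschitz on $S$. ∎

**Lemma 4.3.** *On functions $f$ of parity (even, odd) there are tame linear maps $\mathcal Tf$, $\bar\mu(f)\in\mathbf R^d$ and $\bar u(f)\in\operatorname{Lip}(S)$, with $\mathcal Tf$ of parity (odd, even), such that*
$$L\mathcal Tf\equiv f+\sum_j\bar\mu_jZ_j+\bar u\,\Phi_\xi .\tag{4.9}$$

*Proof.* **Step 1.** The function $f^\perp=\det(\Phi_\xi,f)$ is odd. Put
$$n^0=D_t^{-1}\Pi f^\perp,\qquad g=f^\perp-\mathcal Nn^0,\qquad r_j=D_t^{-1}\Pi_\Lambda[\tilde n_j,g].$$
Both inverses act on odd functions, and $\Pi g=0$. Solve (4.7). By uniqueness, $n$ and $\mu$ are even and $\nu$ is odd.

**Step 2.** We show that $\nu\equiv0$. By (4.6) and the choice of $r_j$,
$$\Pi_\Lambda\sum_i\big(\nu_i[\tilde n_j,\tilde n_i]+\mu_i[\tilde n_j,n_i^*]\big)\equiv0.$$
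Apply (4.6) to $n_i^*$. It gives $D_t[\tilde n_j,n_i^*]\equiv0$. This bracket is odd, so it is $\equiv0$ itself.

If $i\neq j$ and $k_i=k_j$, symmetry of the Rayleigh–Kuo forms gives $(c_i-c_j)\int M\eta_i\eta_j=0$. Hence the matrix $[\tilde n_j,\tilde n_i]$ is within $C\delta_*$ of the invertible constant matrix $\operatorname{diag}(a_j^2\mathcal I_j/2k_j^2)$. A Neumann series on $\mathcal P^d$ gives $\nu\equiv0$.

**Step 3.** Let $\bar\mu$ be the mean of $\mu$, and put
$$p_j=D_t^{-1}(\mu_j-\bar\mu_j),\qquad\dot z^1=\Big(0,\frac{n^0+n}{X_\xi}\Big)-\sum p_jZ_j.$$
By (4.3) and (4.5), the vector $f'=f+\sum\bar\mu_jZ_j-L\dot z^1$ satisfies $\det(\Phi_\xi,f')\equiv0$. Thus $f'\equiv(f_1'/X_\xi)\Phi_\xi$.

Let $-\bar u$ be the $\theta$-mean of $f_1'/X_\xi$, and set
$$\mathcal Tf=\dot z^1+\big(\mathcal D^{-1}(f_1'/X_\xi+\bar u)\big)\Phi_\xi .$$
Now (4.4) gives (4.9). ∎

### 4.3. Removing the obstructions

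**Lemma 4.4.** *At every state there is a real correction $(\dot z,\dot\lambda,\dot\Gamma)$, preserving sectors and parity, such that*
$$\|\dot z\|_{\rho-\sigma,1}+|\dot\lambda|+|\dot\Gamma|\le C\sigma^{-p}\mathfrak e,\qquad\big\|\widehat{\mathcal G}+d\widehat{\mathcal G}(\dot z,\dot\lambda,\dot\Gamma)\big\|_{\rho-\sigma}\le C\sigma^{-p}\mathfrak e^2.$$

*Proof.* We have $\partial_z\widehat{\mathcal G}=L+B$, where $B\dot z=\partial_z^2\mathcal G(z^\flat)(\dot z^\flat,z^\sharp)$. The operator $B$ takes values in the $\sharp$ sector and vanishes when $\varepsilon=0$.

The operator $L$ commutes with the projections onto the two sectors. Let $\mathcal T^\flat$ and $\mathcal T^\sharp$ be $\mathcal T$ followed by these projections. For $f=f^\flat+f^\sharp$, set
$$\widehat{\mathcal T}f=\mathcal T^\flat f^\flat+\mathcal T^\sharp(f^\sharp-B\mathcal T^\flat f^\flat).$$
Projecting (4.9) gives
$$(L+B)\widehat{\mathcal T}f\equiv f+\sum\hat\mu_jZ_j+\hat u\,\Phi_\xi.\tag{4.10}$$
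Here $\hat u=\bar u(f^\flat)$. Also $\hat\mu_j=\bar\mu_j(f^\flat)$ for $j\le N$, and $\hat\mu_j=\bar\mu_j(f^\sharp-B\mathcal T^\flat f^\flat)$ for $j>N$. Write $\mathcal Of=(\hat\mu,\hat u)$.

For $h\in\operatorname{Lip}(S)$, let $\chi_h''=Mh$ with zero wall values, and put $\dot\Gamma(h)=-\chi_h'(y_1)$. Define
$$\mathcal H(\dot\lambda,h)=d\widehat{\mathcal G}\big((0,h),\dot\lambda,\dot\Gamma(h)\big).$$
We claim that $\mathcal{OH}$ is invertible on $\mathbf R^d\times\operatorname{Lip}(S)$.

First consider the reference state, where (4.10) is exact. There
$$\mathcal H(0,h)=-\Big(U'h+\int_{y_1}^sMh,\ 0\Big),\qquad\mathcal{OH}(0,h)=\Big(0,\ U'h+\int_{y_1}^sMh\Big).$$
This Volterra operator is invertible on $\operatorname{Lip}(S)$, because $U'$ is Lipschitz and nonzero on $S$.

Next, the modes of $U_\lambda$ solve the linear problem with frequencies $\omega(\lambda)$. Differentiating this fact in $\lambda$ gives
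$$\mathcal H(\dot\lambda,0)=\sum\dot\omega_jZ_j-L\dot z^0,\qquad\dot\omega=\partial_\lambda\omega(0)\dot\lambda,$$
where $\dot z^0$ is the variation of the modes. By (4.10), $\sum(\dot\omega_j+\hat\mu_j)n_j$ lies in the range of $\mathcal N$. On the Fourier mode $e_j$, that range is annihilated by pairing with $M\eta_j$. Since $\mathcal I_j\ne0$, we get $\hat\mu=-\dot\omega$. By (P4), $\mathcal{OH}$ is block triangular and invertible.

At a general state, compute $\mathcal{OH}$ using only fixed widths in $[\frac12,1]$. Between fixed widths, every operator in its definition is a Lipschitz function of the state, measured in $\|\cdot\|_{1,1}$. This follows from holomorphy and from the Neumann series in Lemmas 4.1 and 4.2. So $\mathcal{OH}$ changes by $O(\delta_*)$ and remains uniformly invertible.

Choose $(\dot\lambda,h)$ so that $f=\widehat{\mathcal G}+\mathcal H(\dot\lambda,h)$ satisfies $\mathcal Of=0$. Take $\dot z=(0,h)-\widehat{\mathcal T}f$ and $\dot\Gamma=\dot\Gamma(h)$. Both estimates follow from (4.10). ∎

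## 5. Existence of nonlinear superpositions

*Proof of Proposition 2.4.* Start from $(z^0,0,0,\varepsilon)$. Its error at width $2$ is $\mathfrak e_0=O(\varepsilon)$. Apply Lemma 4.4 repeatedly, at the widths $\rho_n=1+2^{-n}$.

By Taylor's formula and Cauchy's estimates, the $n$-th correction is at most $C2^{pn}\mathfrak e_n$, and
$$\mathfrak e_{n+1}\le C2^{pn}\mathfrak e_n^2.$$
For small $\varepsilon$, induction gives $\mathfrak e_n\le2^{-p(n+1)}C^{-1}(C2^p\mathfrak e_0)^{2^n}$. The corrections therefore sum to $O(\varepsilon)$, and every iterate is a state. The limit satisfies
$$\mathcal G(z^\flat,\lambda,\Gamma;\varepsilon)=0,\qquad\|z-z^0\|_{1,1}+|\lambda|+|\Gamma|=O(\varepsilon).$$
Since $z^\flat$ depends only on $\theta_1,\dots,\theta_N$, Section 4.1 gives an $N$-phase solution.

As $\varepsilon\to0$, $\Phi\to\mathrm{id}$ in the Lipschitz norm, uniformly in time. We have $\nabla q=M_\lambda(s)\nabla s$, where $s$ is the second component of $\Phi^{-1}$. This gives (3), and convergence of $q$ in $W^{1,p}$. Elliptic regularity then gives (2).

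Finally, $V_2$ is holomorphic in $(\varepsilon z,\lambda)$ on the whole channel and vanishes when $\varepsilon z=0$. Hence, uniformly,
$$\varepsilon^{-1}V_2=-D_x\sum_{j\le N}a_j\phi_j\cos\theta_j+O(\varepsilon).$$
Composing with $\Phi^{-1}$ gives (1). ∎

*Proof of Theorem 1.1.* Apply Proposition 2.4 to the flows $U^n$ of Proposition 2.3, and let $\varepsilon_n\to0$ sufficiently fast. The frequencies are Diophantine by (P1). ∎

## 6. Ruling out superpositions with a small vorticity gradient perturbation

*Proof of Theorem 2.1.* Suppose that such a sequence exists. We drop the index $n$. Constants in $\lesssim$ are independent of $n$, and $o(1)$ refers to $n\to\infty$.

Since $c_3\in\operatorname{Ran}u$, we have $c_1\ne c_2$. So $(t,x)\mapsto\theta$ covers $\mathbb T^2$, and we work on $\mathbb T^2\times I$. The norm $\|\cdot\|$ is that of $L^2$. Sobolev norms use $\nabla=(D_x,\partial_s)$, and $\|\cdot\|_{-1}$ is dual to $\|\nabla\cdot\|$ on functions vanishing on the walls.

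**Step 1. Level curves.** We have $q_y=m+o(1)>0$, and $q$ is constant on the walls. So its level sets are graphs $y=s+\eta(\theta,s)$. Label them so that $\eta$ has zero mean. Let $Q(s)$ be the value of $q$ on the curve $s$, and let $M=Q'$.

Let $U$ be the shear flow with potential vorticity $Q(y)$ and the same flux as $v$. Let $\chi$ be the difference of the two stream functions. Then $-\Delta\chi=q-Q(y)$, and both $\eta$ and $\chi$ vanish on the walls. Elliptic estimates give
$$\|\eta\|_{W^{1,\infty}}+\|U-u\|_{W^{2,\infty}}+\|\chi\|_{W^{2,\infty}}=o(1),\qquad\|\chi\|_{H^2}\lesssim\|\eta\|.\tag{6.1}$$

The curves are material. With $\mathcal D=D_t+UD_x$, this reads
$$\mathcal D\eta+D_x(\chi+\mathsf N)=0,\qquad\mathsf N=\psi(\theta,s+\eta)-\psi(\theta,s)-U\eta.\tag{6.2}$$
In particular $\Pi\eta=0$. Writing $q$ as in (4.2), we get $-\Delta\chi+M\eta=g$, where
$$\langle g,f\rangle=-\iint M(s)\int_0^\eta\big(f(\theta,s+t)-f(\theta,s)\big)\,dt\,ds\,d\theta,\qquad\|g\|_{-1}\lesssim\|\eta^2\|.\tag{6.3}$$

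**Step 2. A linear estimate.** Let $\mathcal M$ be the set of $l$ for which the limit of $(|\kappa(l)|,c(l))$ belongs to a mode of $u$. Let $P$ be the Fourier projection onto $\mathcal M$.

Consider any $\eta,\chi,f,g$ such that $\chi$ and $f$ vanish on the walls, $\Pi\eta=0$, $-\Delta\chi+M\eta=g$, and $(1-P)(\mathcal D\eta+D_x(\chi-f))=0$. We claim that
$$\|\eta\|+\|\nabla\chi\|\lesssim\|\partial_sf\|+\|g\|_{-1}+\|P\eta\|.\tag{6.4}$$

The modes with $l\in\mathcal M$ or $\kappa(l)=0$ need only the Poisson equation. For the others, $(U-c(l))\eta_l=f_l-\chi_l$. The right side vanishes at the point where $|U-c(l)|$ is least, which is either a critical layer or a wall. Hardy's inequality and the energy estimate give
$$\|\eta_l\|_{L^2}\lesssim\|f_l'\|_{L^2}+\|\chi_l'\|_{L^2},\qquad\|\chi_l\|_\kappa\lesssim|\kappa|^{-1}\|\eta_l\|_{L^2}+\|g_l\|_{H_\kappa^{-1}}.$$
This settles large $|\kappa(l)|$. Large $|c(l)|$ is settled by dividing by $U-c(l)$. Only finitely many $l$ remain. The same bounds show that $\mathcal M$ is finite.

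If the estimate failed for one of the remaining $l$, compactness would give a nonzero solution of (1.2) with $\phi/(u-c)\in L^2$ at the limiting speed $c$. This is excluded by Lemma 3.1 if $c>\min u$, by (E) if $c=\min u$, and by $l\notin\mathcal M$ if $c<\min u$.

**Step 3. First order.** Suppressing $\theta$, we have
$$\partial_s\mathsf N=[U(s+\eta)-U-U'\eta]+[\chi_y(s+\eta)-\chi_y(s)]+\eta_s[\psi_y(s+\eta)-U].$$
Hence $\|\partial_s\mathsf N\|\le o(1)(\|\eta\|+\|\nabla\chi\|)$. By (6.4), $\|\eta\|+\|\nabla\chi\|\lesssim\|P\eta\|$.

For $l\in\mathcal M$ we have $\eta_l=-(\chi_l+\mathsf N_l)/(U-c(l))$, and the denominator is bounded away from zero. Hypothesis (1) determines the limit of $\chi_l/\varepsilon$. Consequently, with $w=P\eta$,
$$\|\eta\|+\|\chi\|_{H^2}+\|w\|_{H^1}+\|w\|_\infty\lesssim\varepsilon,\tag{6.5}$$
$$\frac w\varepsilon\to\eta^{(1)}:=\sum a_j\eta_j\cos\theta_j,\qquad\frac{P\chi}\varepsilon\to\chi^{(1)}:=\sum a_j\phi_j\cos\theta_j\quad\text{in }H^1.$$

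**Step 4. Second order.** Put $r=\eta-w$, $\chi^r=\chi-P\chi$ and $\mathcal E=\|r\|+\|\nabla\chi^r\|$. We prove that $\mathcal E\lesssim\varepsilon^2$.

Let $b=U'w+P\chi_y$. Decompose $\mathsf N=br+\mathsf N'$, with $\mathsf N'=\mathsf N_0+\mathsf N_2+b'r$ and
$$\mathsf N_0=w\int_0^1\big(\psi_y(s+tw)-U(s)\big)dt,$$
$$\mathsf N_2=\psi(s+w+r)-\psi(s+w)-\psi_y(s+w)r,$$
$$b'=\psi_y(s+w)-U-b.$$
By (6.1) and (6.5), these terms satisfy the following bounds.

- The integral in $\mathsf N_0$ is $O(\varepsilon)$ in $H^1$ and in $L^\infty_sL^2_\theta$. Since $w$ has finitely many Fourier modes, $\|\nabla\mathsf N_0\|\lesssim\varepsilon^2$.
- Pointwise, $|\nabla\mathsf N_2|\le o(1)|r|$. Indeed, $\nabla r=o(1)$, and $\nabla^2\psi$ varies by $o(1)$ between the two curves.
- We have $\|b'\|\lesssim\varepsilon^2+\|\nabla\chi^r\|$ and $\|b'\|_{W^{1,\infty}}=o(1)$.

Together with (6.3), they give
$$\|\nabla\mathsf N'\|+\|g\|_{-1}\lesssim\varepsilon^2+o(1)\mathcal E.\tag{6.6}$$

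The term $br$ does not satisfy this bound, so we remove it by a horizontal shift. Put $\varrho=P(br)$, so that $\|\varrho\|_{H^1}=o(\varepsilon)$. Equation (6.2) gives
$$\mathcal Dr+D_x\big(br+\chi^r+(1-P)\mathsf N'-\varrho\big)=0.$$
Solve $\mathcal Da=b$, which involves only the modes in $\mathcal M$. Then $a$ is $O(\varepsilon)$ in $H^1$ and $o(1)$ in $W^{1,\infty}$. Write $F^\circ(\theta,s)=F(\theta+ka,s)$ and $\tilde r=(1+D_xa)r^\circ$. Changing variables in the conservation law gives
$$\mathcal D\tilde r+D_x\Big((\chi^r)^\circ+(b^\circ-b)r^\circ+((1-P)\mathsf N')^\circ-(\varrho^\circ-\varrho)\Big)=D_x\varrho .$$

The right side has Fourier support in $\mathcal M$. Since $H^1(I)$ is an algebra, $b^\circ-b$ and $\varrho^\circ-\varrho$ are $O(\varepsilon^2)$ in $L^\infty_\theta H^1_s$. The same change of variables gives
$$\|-\Delta(\chi^r)^\circ+M\tilde r\|_{-1}\lesssim\|g\|_{-1}+o(1)\mathcal E.$$
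Moreover, $\Pi\tilde r=0$ and $\|P\tilde r\|\le o(1)\|r\|$. Now (6.4) and (6.6) give $\mathcal E\lesssim\varepsilon^2+o(1)\mathcal E$, as required.

**Step 5. The limit.** Steps 3 and 4 imply, in the sense of distributions,
$$\varepsilon^{-2}\mathsf N\to\tfrac12u'(\eta^{(1)})^2+\eta^{(1)}\chi^{(1)}_y,\qquad\varepsilon^{-2}g\to\tfrac12\partial_y\big(m(\eta^{(1)})^2\big).$$
The index $l=(-1,1)$ is not in $\mathcal M$. So $4(a_1a_2\varepsilon^2)^{-1}(\eta_l,\chi_l)$ is bounded in $L^2\times H^1_0$. By (6.2)–(6.3), any weak limit solves (2.1). This contradicts (F). ∎

## 7. Applications to jets and to Couette flow

Suppose that $u\in H^4$ has only nondegenerate critical points, and that its minimum is attained at one of them. Let $\beta_+$ be the transitional value defined in [14]. For $\beta>\beta_+$, the lowest eigenvalue of $-\partial_y^2-(\beta-u'')/(u-c)$ tends to $-\infty$ as $c\uparrow\min u$ [14, Theorem 2.9 and Corollary 2.10]. This eigenvalue is analytic in $c$ and positive for very negative $c$. So there is a crossing mode for every $k\in\mathbb K$, and Theorem 1.1 gives the following.

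**Corollary 7.1.** *If such a flow satisfies* (H) *and $\beta>\beta_+$, then for every $T$, every $N\geq2$ and every $p<\infty$, each $W^{2,p}$ neighborhood of $(u,0)$ contains an $N$-dimensional invariant torus of* (1.1)*.*

This applies to $u=y^2$ on $[-1,1]$ for $\beta>2$. By reflection, it applies to the sinus profile $u=(1+\cos\pi y)/2$ for $\beta<-\pi^2/2$.

*Proof of Theorem 1.2.* We verify (E) and (F) for $u=y$, where $m=\beta$.

**Step 1. Choice of the modes.** For $c\le0$, let $\Lambda_1<\Lambda_2<\cdots$ be the Dirichlet eigenvalues of $-\partial_y^2-\beta/(y-c)$ on $(0,1)$. They are continuous and strictly decreasing in $\beta$ and in $c$. Rescaling to the Coulomb problem on the half-line gives $\beta^{-2}\Lambda_n(\beta,0)\to-1/(4n^2)$ as $\beta\to\infty$.

Just after $\Lambda_2(\beta,0)$ becomes negative, we have $\Lambda_1<9\Lambda_2$. For large $\beta$, we have $\Lambda_1>9\Lambda_2$. Hence, for each small $t>0$, there are $\beta$ and $\alpha$ in fixed compact subsets of $(0,\infty)$ with
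$$\Lambda_2(\beta,-5t)=-\alpha^2,\qquad\Lambda_1(\beta,-t)=-9\alpha^2.$$
Take $T=2\pi/\alpha$, $(k_1,c_1)=(\alpha,-5t)$ and $(k_2,c_2)=(3\alpha,-t)$. Both modes are crossing, and $(k_3,c_3)=(2\alpha,t)$.

Along a sequence $t\to0$, let $(\beta,\alpha)\to(\beta_*,\alpha_*)$. The two lowest eigenvalues of $-\partial_y^2-\beta_*/y$ are $-9\alpha_*^2$ and $-\alpha_*^2$. For small $t$, the eigenvalues $\Lambda_1(\beta,0)$ and $\Lambda_2(\beta,0)$ are slightly smaller than $-9\alpha^2$ and $-\alpha^2$, while $\Lambda_3(\beta,0)>-\alpha^2$. Thus (E) holds.

**Step 2. The resonance.** Normalize $\phi_j'(0)=1$. By Gronwall's inequality, $\phi_j''$ is uniformly bounded. So $\eta_j$ is bounded and $|\eta_j'|\le C/(y+t)$. Also $\eta_1(t)\to-\frac16$ and $\eta_2(t)\to-\frac12$.

The function $\mathsf F=\eta_1\eta_2+\eta_1\phi_2'+\eta_2\phi_1'$ therefore satisfies
$$\|\mathsf F\|_\infty\le C,\qquad\|\mathsf F'\|_{L^2}\le Ct^{-1/2},\qquad\mathsf F(t)\to\tfrac1{12}-\tfrac16-\tfrac12=-\tfrac7{12}.$$

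Suppose (2.1) were solvable along a subsequence. Then $\chi(t)=-\mathsf F(t)$, so $K:=\|\chi'\|_{L^2}\ge ct^{-1/2}$ for some $c>0$. Hardy's inequality gives $\|\eta\|_{L^2}\le2\|(\chi+\mathsf F)'\|_{L^2}\le CK$.

Divide (2.1) by $K$. The two right sides tend to zero, in $L^\infty$ and $H^{-1}$ respectively. The second equation shows that a subsequence of $\chi/K$ converges strongly in $H_0^1$. Its nonzero limit is an eigenfunction of $-\partial_y^2-\beta_*/y$ with eigenvalue $-4\alpha_*^2$. This value lies strictly between the two lowest eigenvalues, a contradiction.

So (F) holds for small $t$ along the sequence, and Theorem 2.1 applies. ∎
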